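\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Reg}{\textup{(}$\mathbf{R}$\textup{)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Random ergodic averages near $L^1$]{Random ergodic averages near $L^1$:\\ divergence and optimal Orlicz classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
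We study ergodic averages along sets of integers obtained by independent
selection. By a theorem of Bourgain, these averages converge almost everywhere
for functions in $L^p$, $p>1$, even when the set is very thin. We show that this
theorem does not extend to $L^1$. If the expected counting function is not
bounded from below by a power then, almost surely, every aperiodic system
carries an integrable function with unbounded averages. For regular counting
functions which are at most $\exp((\log N)^\gamma)$, $\gamma<1$, we find the exact
Orlicz class for convergence. It can be $L\log\log L$, or $L(\log L)^s$ for any
$s\in(0,1]$.
\end{abstract}

\maketitle

\section{Introduction and results}

Keep each positive integer $n$ with probability $\sigma_n$, independently of the
others. Call $S$ the resulting set, and put $S_N=S\cap[1,N]$. Given a
measure-preserving transformation $T$ of a probability space $(X,\mu)$, consider
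the averages
\begin{equation}\label{eq:averages}
  A_Nf=\frac1{|S_N|}\sum_{n\in S_N}f\circ T^n ,
\end{equation}
defined as soon as $S_N$ is not empty. Bourgain proved
in~\cite[Section~8]{bourgain} that, for almost every $S$, they converge almost
everywhere in every system and for every $f\in L^p$, $p>1$. This holds for
$\sigma_n=n^{-\alpha}$ with $0<\alpha<1$, and even for $\sigma_n=(\log\log n)^B/n$ with
$B>1/(p-1)$. The negative results that we know of concern probabilities very
close to $1/n$, see~\cite{jlw,mrw}.

For $p=1$, the picture is far less complete. LaVictoire~\cite{lav_random} proved
convergence on $L^1$ when $\sigma_n=n^{-\alpha}$ with $\alpha<1/2$. Recent work
on this endpoint can be found in~\cite{krause_sun,bck}. For deterministic
sequences, convergence on $L^1$ may fail although it holds on every $L^p$ with
$p>1$. This happens for the squares~\cite{bm}, and for higher powers and the
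primes~\cite{lav_bad}. The reason is arithmetic: these sets are unevenly
distributed in residue classes. A random set has no such bias, and sparseness
alone is not an obstruction either, as the constructions of
Christ~\cite{christ} show. To our knowledge, it has remained open whether
Bourgain's random sets are always good for $L^1$.

We answer this question in the negative. The obstruction is that a thin random
set satisfies too few additive relations. It is present at every density below
the polynomial ones, and in a wide range of densities it accounts exactly for
the integrability that is needed.

\smallskip

Throughout, $(\sigma_n)$ is a non-increasing sequence in $(0,1]$ such that
\[
  W(N)\coloneqq\sum_{n\leq N}\sigma_n\longrightarrow\infty .
\]
The results are expressed through the inverse of $W$. For real $t\geq 3$, let
\[
  N(t)=\min\{N: W(N)\geq t\},\qquad \ell(t)=\log N(t),\qquad
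  K(t)=\min\Big(t,\frac{\ell(t)}{\log t}\Big).
\]
Then $N(t)\geq t$ and $t\leq W(N(t))<t+1$. The $t$-th element of $S$ is expected
near $N(t)$, so $K(t)$ is essentially the exponent of growth of the sequence.

For a non-decreasing function $\varphi:[0,\infty)\to[1,\infty)$, we write
$L\varphi(L)$ for the class of functions $f$ with $\int|f|\varphi(|f|)\dd\mu<\infty$.
The choice $\varphi=1$ gives $L^1$.

\begin{definition}
An infinite set $S$ is \emph{good} for $L\varphi(L)$ if, in every system
$(X,\mu,T)$ and for every $f\in L\varphi(L)$, the averages $A_Nf$ converge almost
everywhere to $\E(f\mid\mathcal I)$, where $\mathcal I$ is the invariant
$\sigma$-field. It is \emph{universally bad} for $L\varphi(L)$ if, for every
invertible aperiodic system on a standard probability space, there is a
nonnegative $f\in L\varphi(L)$ with $\limsup_N A_Nf=+\infty$ almost everywhere.
\end{definition}

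Our divergence results need no further assumption. For convergence, we need $W$
to grow somewhat faster than $\log N$, in the following sense.

\begin{definition}
Condition \Reg{} holds if there are $\theta\in(0,1)$ and $t_*\geq16$ such that
$\ell(2t)\leq2^\theta\ell(t)$ for all $t\geq t_*$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ and $\varphi$ be as above.
\begin{enumerate}
\item If $\displaystyle\liminf_{N\to\infty}\frac{\log W(N)}{\log N}=0$, then almost
surely $S$ is universally bad for $L^1$.
\item More generally, if $\displaystyle\limsup_{t\to\infty}\frac{\log K(t)}{\varphi(t)}=\infty$,
then almost surely $S$ is universally bad for $L\varphi(L)$.
\item If \Reg{} holds and
$\displaystyle\limsup_{t\to\infty}\frac{\log\ell(t)}{\varphi(t)}<\infty$, then almost
surely $S$ is good for $L\varphi(L)$.
\end{enumerate}
\end{theorem}

Under \Reg{} one has $\ell(t)=O(t^\theta)$. If in addition
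$W(N)\leq\exp((\log N)^\gamma)$ for some $\gamma<1$ and all large $N$, then
$\log t\leq\ell(t)^\gamma$. Hence $K(t)\geq\ell(t)^{1-\gamma}$ for large $t$, and the
conditions in Items (2) and (3) are complementary. This gives the following
characterization.

\begin{corollary}\label{cor:exact}
Assume \Reg, and that $W(N)\leq\exp((\log N)^\gamma)$ for some $\gamma<1$ and all
large $N$. If
\[
  \liminf_{t\to\infty}\frac{\varphi(t)}{\log\log N(t)}>0,
\]
then almost surely $S$ is good for $L\varphi(L)$. Otherwise, almost surely $S$ is
universally bad for $L\varphi(L)$.
\end{corollary}

\begin{remark}
Under \Reg, Item (3) always applies to $L\log L$, hence to every $L^p$ with $p>1$.
So the divergence in Item (1) is an endpoint phenomenon. Sequences that separate
nearby Lebesgue or Orlicz classes were constructed
in~\cite{bellow,reinhold,parrish}, by perturbing unions of long intervals. Here the
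separation is the typical behavior at a given density.
\end{remark}

Here is what these results give for the usual choices of $\sigma_n$. The formulas
are meant for large $n$. In each case \Reg{} holds, as one sees by comparing $W$
with an integral.

\begin{enumerate}
\item Let $\sigma_n=(\log n)^b/n$ with $b>0$. Then $\ell(t)\sim c\,t^{1/(b+1)}$, and
the optimal class is $L\log L$.
\item Let $\sigma_n=\exp((\log\log n)^b)/n$ with $b>1$. Then
$\log\ell(t)\sim(\log t)^{1/b}$, and the optimal class is $L(\log L)^{1/b}$.
\item Let $\sigma_n=\exp((\log n)^\gamma)/n$ with $0<\gamma<1$. Then
$\ell(t)\sim(\log t)^{1/\gamma}$, and the optimal class is $L\log\log L$. These sets
are random analogues of deterministic sequences of intermediate growth, for which
see~\cite{dmw}.
\item Let $\sigma_n=n^{-\alpha}$ with $0<\alpha<1$. Then
$\ell(t)\sim(\log t)/(1-\alpha)$, and $S$ is good for $L\log\log L$.
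\end{enumerate}

In the last example $K$ is bounded, so Item (2) says nothing. We do \emph{not}
decide whether $S$ is good for $L^1$ for the exponents $\alpha<1$ left open
in~\cite{lav_random,bck}. More generally, Items (2) and (3) leave a gap when
$\log K(t)=o(\log\log t)$. For polynomial densities we obtain two partial
statements. An integrable function can misbehave only on very few scales, and no
weak type inequality can hold uniformly in $\alpha$.

\begin{proposition}\label{prop:poly}
Let $\sigma_n=n^{-\alpha}$ with $0<\alpha<1$. Almost surely, the following
properties hold.
\begin{enumerate}
\item In every system, for every $f\in L^1$, for almost every $x$ and every
$\varepsilon>0$,
\[
 \#\Big\{k\leq m:\max_{2^k\leq N<2^{k+1}}|A_Nf(x)-\E(f\mid\mathcal I)(x)|>\varepsilon\Big\}
 =o(\log m).
\]
\item For the shift on $\Z$, the norm of $f\mapsto\sup_N|A_Nf|$ from $\ell^1$ to
$\ell^{1,\infty}$, which may be infinite, is at least
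$\frac1{16}\big(\log_2\frac1{1-\alpha}-5\big)$.
\end{enumerate}
\end{proposition}

The convergence statements are proved in Section~\ref{sec:upper}. The divergence
statements, which contain the main idea, are proved in Section~\ref{sec:lower}.
The two sections are independent.

\section{Upper bounds: convergence of the averages}\label{sec:upper}

In this section we assume \Reg. Iterating this condition gives
\begin{equation}\label{eq:growth}
  \ell(ut)\leq2u^\theta\ell(t)\qquad(u\geq1,\ t\geq t_*).
\end{equation}
Since $N<N(W(N)+1)$, it follows that $\log N=o(W(N))$. We write
$\xi_n=\un_{n\in S}$.

\subsection{A uniform deviation bound}

Randomness enters this section only through the following classical estimate,
see~\cite{bourgain,rw}. We recall its proof.

\begin{lemma}\label{lem:fourier}
Almost surely, for all large $N$,
\begin{equation}\label{eq:fourier}
  \sup_{\beta\in\R}\Big|\sum_{n\leq N}(\xi_n-\sigma_n)e^{2\pi in\beta}\Big|
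  \leq15\sqrt{W(N)\log N}.
\end{equation}
In particular, $|S_N|/W(N)\to1$.
\end{lemma}

\begin{proof}
Write $W=W(N)$, and take $N$ so large that $\log N\leq W$. For fixed $\beta$, the
real part of the sum is a sum of independent centered variables bounded by $1$,
with total variance at most $W$. By Bernstein's inequality, its modulus exceeds
$y=10\sqrt{W\log N}\leq 10W$ with probability at most
\[
  2\exp\Big(-\frac{y^2}{2W+2y/3}\Big)\leq2N^{-11}.
\]
The same holds for the imaginary part. Apply this to the $N^2$ points
$\beta=k/N^2$, and use the Borel--Cantelli lemma. The derivative of the sum in
$\beta$ is bounded by $2\pi N^2$, so the supremum is eventually at most
$\sqrt2\,y+2\pi$. This gives~\eqref{eq:fourier}. The last claim is the case
$\beta=0$.
\end{proof}

\subsection{Proof of Item (3) in Theorem~\ref{thm:main}}

We truncate $f$ along a geometric sequence of times, as in Etemadi's proof of the
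strong law of large numbers~\cite{etemadi}, but at two heights. Consider an
average over $t$ terms. Values of $f$ larger than $t$ are rarely seen at all.
Values smaller than $t/\ell(t)$ are controlled in $L^2$ by
Lemma~\ref{lem:fourier}. The remaining values are estimated in $L^1$. A given value
$y$ falls in this window for about $\log\ell(y)$ scales, which explains the
integrability condition. Splittings by height of this kind also appear in
endpoint estimates for singular maximal functions~\cite{stw,lav_random}.

Fix a set $S$ satisfying Lemma~\ref{lem:fourier}, a system $(X,\mu,T)$, an
integrable function $f\geq0$ and a number $\rho\in(1,2]$. Let
$f^*=\E(f\mid\mathcal I)$ and
\[
  t_j=\rho^j,\qquad N_j=N(t_j),\qquad\ell_j=\ell(t_j),\qquad a_j=t_j/\ell_j .
\]
We only consider $j\geq j_0$, where $j_0$ is so large that $t_j\geq t_*$, that
$|S_{N_j}|\leq2t_j$ and that~\eqref{eq:fourier} holds for $N=N_j$. Constants $C$ may
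depend on $(\sigma_n)$, $\rho$ and $j_0$. By~\eqref{eq:growth},
\begin{equation}\label{eq:aj}
  a_{j+k}\geq\tfrac12\rho^{k(1-\theta)}a_j\qquad(k\geq0).
\end{equation}
Define
\[
  D_jg=\frac1{t_j}\sum_{n\leq N_j}\xi_n\,g\circ T^n,\qquad
  \bar D_jg=\frac1{t_j}\sum_{n\leq N_j}\sigma_n\,g\circ T^n,
\]
and split $f=g_j+h_j+k_j$, where
\[
  g_j=f\un_{f\leq a_j},\qquad h_j=f\un_{a_j<f\leq t_j},\qquad k_j=f\un_{f>t_j}.
\]

\medskip
\emph{First step: the large values.}
The set where $D_jk_j\neq0$ has measure at most $2t_j\,\mu(f>t_j)$. These numbers
are summable, because $f$ is integrable and $t_j$ is geometric. Hence, almost
everywhere, $D_jk_j=0$ for all large $j$.

\medskip
\emph{Second step: the small values.}
The spectral theorem, the bound~\eqref{eq:fourier} and the inequality
$W(N_j)\leq2t_j$ give
\[
  \|(D_j-\bar D_j)g_j\|_2^2\leq\frac{450}{a_j}\int f^2\un_{f\leq a_j}\dd\mu .
\]
For any $y>0$, one has $\sum_{j:a_j\geq y}y/a_j\leq C$, by~\eqref{eq:aj} applied to
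the first index of this sum. Therefore
$\sum_j\|(D_j-\bar D_j)g_j\|_2^2\leq C\|f\|_1$, and $(D_j-\bar D_j)g_j\to0$ almost
everywhere.

By summation by parts, $W(N)^{-1}\sum_{n\leq N}\sigma_n\,g\circ T^n$ is a convex
combination of the ordinary ergodic averages of $g$. The weights are
$n(\sigma_n-\sigma_{n+1})/W(N)$ for $n<N$, and $N\sigma_N/W(N)$ for $n=N$. The weight
of each fixed index tends to $0$. So Birkhoff's theorem gives
$\bar D_jg\to\E(g\mid\mathcal I)$ almost everywhere, for every $g\in L^1$. For each
$b>0$ we have $f\un_{f\leq b}\leq g_j\leq f$ when $j$ is large. Letting
$b\to\infty$, we obtain $\bar D_jg_j\to f^*$. With the first step, this shows that
\begin{equation}\label{eq:decomp}
  D_jf=f^*+D_jh_j+o(1)\qquad\text{almost everywhere.}
\end{equation}
So far, we have only used that $f$ is integrable.

\medskip
\emph{Third step: the intermediate values.}
Let $\nu(y)$ be the number of $j\geq j_0$ with $a_j<y\leq t_j$. If
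$y\geq t_{j_0}$, such an index satisfies, by~\eqref{eq:growth},
\[
  t_j/y<\ell_j\leq2(t_j/y)^\theta\ell(y).
\]
Hence $y\leq t_j<y\,(2\ell(y))^{1/(1-\theta)}$. For $y<t_{j_0}$, the number $\nu(y)$
is bounded thanks to~\eqref{eq:aj}. Thus, for all $y>0$,
\begin{equation}\label{eq:count}
  \nu(y)\leq C\log\ell\big(\max(y,t_{j_0})\big).
\end{equation}
Assume now that $f\in L\varphi(L)$, with $\varphi$ as in Item (3). Then
\[
  \sum_j\|D_jh_j\|_1\leq2\sum_j\|h_j\|_1=2\int f\,\nu(f)\dd\mu<\infty .
\]
So $D_jh_j\to0$, and $D_jf\to f^*$ almost everywhere by~\eqref{eq:decomp}.

\medskip
Finally, since $f\geq0$ and $|S_{N_j}|/t_j\to1$, we have for $N_j\leq N\leq N_{j+1}$
\begin{equation}\label{eq:sandwich}
  (\rho^{-1}+o(1))\,D_jf\leq A_Nf\leq(\rho+o(1))\,D_{j+1}f .
\end{equation}
Letting $\rho$ decrease to $1$ along a sequence gives $A_Nf\to f^*$ almost
everywhere. A general $f$ is handled through its positive and negative parts.
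\qed

\subsection{Proof of Item (1) in Proposition~\ref{prop:poly}}

We may assume that $f\geq0$, and we keep the notation above. Every index counted
by $\nu(y)$ satisfies $\ell_j\geq\ell(\max(y,t_{j_0}))$. Hence~\eqref{eq:count} yields
\[
  \sum_j\frac{\|D_jh_j\|_1}{\log\ell_j}\leq C\|f\|_1 .
\]
Here $\ell_j$ is of order $j$. By Kronecker's lemma,
$\sum_{j\leq J}D_jh_j=o(\log J)$ almost everywhere.

Take $x$ such that this estimate and~\eqref{eq:decomp} hold for all $\rho$ in a
sequence decreasing to $1$. Given $\varepsilon$, choose $\rho$ in this sequence with
$(\rho-1)f^*(x)\leq\varepsilon/4$. By~\eqref{eq:decomp} and~\eqref{eq:sandwich}, if $j$
is large and $D_{j+1}h_{j+1}(x)\leq\varepsilon/4$, then
$|A_Nf(x)-f^*(x)|\leq\varepsilon$ for all $N\in[N_j,N_{j+1}]$. This excludes only
$o(\log J)$ indices $j\leq J$. Since $N_{j+1}/N_j\to\rho^{1/(1-\alpha)}$, each interval
$[N_j,N_{j+1}]$ meets a bounded number of dyadic intervals, and $j$ is of order
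$\log N_j$. The result follows. \qed

\section{Lower bounds: divergence of the averages}\label{sec:lower}

Condition \Reg{} is not assumed in this section.

The construction comes from the following observation. Average the function
$\un_{\{0\}}$ over a set of $m$ integers. The result equals $1/m$ at $m$ points.
This saturates the weak type inequality, but at a level $1/m$ that changes with the
scale, so different scales do not add up. Now suppose that the $m$ integers
satisfy no short additive relation, and replace $\{0\}$ by the set of sums of $r$
of them, with signs reversed. Consecutive layers of the Boolean lattice then show
that the average is at least $(r+1)/m$ on a set about $m/(r+1)$ times larger. The
inequality is still saturated, and the level can now be tuned through $r$.

We do this in $J$ consecutive blocks of $S$ at once, with $r+1$ proportional to
the size of the block. The $J$ averages are then large at the \emph{same} level, on
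\emph{disjoint} sets. The construction involves sums of about $2^J$ elements, and
these remain distinct as long as $2^J$ is small compared to $K(t)$.

\subsection{Dissociated blocks}

A finite set of integers is \emph{$q$-dissociated} if its subsets of cardinality at
most $q$ have pairwise distinct sums. Let $t\geq3$, and let $J,\lambda\geq1$ be
integers such that
\begin{equation}\label{eq:parameters}
  2^J\lambda\leq K(t)/10 .
\end{equation}
This forces $K(t)\geq20$, hence $t\geq20$ and $\ell(t)\geq20\log t$. For
$0\leq j<J$, define the blocks
\[
  U_j=S\cap\big(N(2^jt),N(2^{j+1}t)\big],\qquad U=U_0\cup\dots\cup U_{J-1}.
\]

\begin{lemma}\label{lem:blocks}
With probability at least $1-23/t$, the following two properties hold.
\begin{enumerate}
\item[(a)] For all $0\leq j<J$, one has $|U_j|\geq2^{j-1}t$ and
$|S_{N(2^{j+1}t)}|\leq2^{j+2}t$.
\item[(b)] The set $U$ is $2^J\lambda$-dissociated.
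\end{enumerate}
\end{lemma}

\begin{proof}
The means of $|U_j|$ and $|S_{N(2^{j+1}t)}|$ are within $1$ of $2^jt$ and $2^{j+1}t$
respectively, and their variances do not exceed their means. By Chebyshev's
inequality, the two inequalities in (a) fail with probabilities at most
$10/(2^jt)$ and $1/(2^jt)$. So (a) fails with probability at most $22/t$.

Let $q=2^J\lambda$ and $I=(N(t),N(2^Jt)]$. We have
\[
  \sum_{n\in I}\sigma_n\leq V\coloneqq2^Jt,\qquad
  \max_{n\in I}\sigma_n\leq\frac{W(N(t))}{N(t)}\leq2t\,e^{-\ell(t)},
\]
where the second bound uses the monotonicity of $(\sigma_n)$. If (b) fails, take two
distinct subsets with the same sum and remove their intersection. We get distinct
elements $n_1,\dots,n_p$ of $S\cap I$, with $2\leq p\leq2q$, and signs
$\varepsilon_i$, such that $\sum\varepsilon_in_i=0$. The signs and
$n_1,\dots,n_{p-1}$ determine $n_p$. By independence, (b) fails with probability
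at most
\[
  \sum_{p=2}^{2q}2^pV^{p-1}\cdot2t\,e^{-\ell(t)}\leq(2V)^{2q}\cdot2t\,e^{-\ell(t)}.
\]
By~\eqref{eq:parameters}, $2V\leq t^2$ and $q\log t\leq\ell(t)/10$. The last
expression is therefore at most $2t\,e^{-3\ell(t)/5}\leq2t^{-11}\leq1/t$.
\end{proof}

\subsection{The construction on the integers}

The next statement is deterministic.

\begin{proposition}\label{prop:layers}
Assume~\eqref{eq:parameters}, and let $S$ satisfy \textup{(a)} and \textup{(b)}. There
are nonempty finite sets $\Lambda,\Gamma\subset\Z$ such that
\begin{equation}\label{eq:ratio}
  |\Gamma|\geq\frac{Jt}{4\lambda}\,|\Lambda|
\end{equation}
and such that, for each $x\in\Gamma$, there is $N$ with
\begin{equation}\label{eq:level}
  \frac1{|S_N|}\sum_{n\in S_N}\un_\Lambda(x+n)\geq\frac\lambda{4t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $m_j=|U_j|$ and $r_j=2^j\lambda-1$. Since $\lambda\leq t/10$, property (a) gives
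$r_j\leq m_j/2$. For $Z\subset U$, write $\Sigma(Z)$ for the sum of its elements.
Define
\begin{align*}
  \Lambda&=\{-\Sigma(Z):Z\subset U,\ |Z\cap U_i|=r_i\text{ for all }i\},\\
  \Gamma_j&=\{-\Sigma(Z):Z\subset U,\ |Z\cap U_j|=r_j+1,\ |Z\cap U_i|=r_i\text{ for all }i\neq j\},
\end{align*}
and let $\Gamma$ be the union of the $\Gamma_j$ for $0\leq j<J$.

All the sets $Z$ involved have at most $1+\sum_ir_i\leq2^J\lambda$ elements. By (b),
their sums are pairwise distinct. Hence the $\Gamma_j$ are pairwise disjoint,
$|\Lambda|=\prod_i\binom{m_i}{r_i}$, and
\[
  |\Gamma_j|=\frac{m_j-r_j}{r_j+1}\,|\Lambda|\geq\frac{2^{j-2}t}{2^j\lambda}\,|\Lambda|
  =\frac t{4\lambda}\,|\Lambda| .
\]
Summing over $j$ gives~\eqref{eq:ratio}.

Now let $x=-\Sigma(Z)\in\Gamma_j$, and take $N=N(2^{j+1}t)$. Each of the $2^j\lambda$
elements $n$ of $Z\cap U_j$ belongs to $S_N$ and satisfies
$x+n=-\Sigma(Z\setminus\{n\})\in\Lambda$. Since $|S_N|\leq2^{j+2}t$, this
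gives~\eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Item \textup{(2)} in Proposition~\ref{prop:poly}]
Let $J=\lfloor\log_2\frac1{1-\alpha}\rfloor-4$. There is nothing to prove unless
$J\geq1$. Since $K(t)\to1/(1-\alpha)$, condition~\eqref{eq:parameters} holds with
$\lambda=1$ for all large $t$. With probability at least $1-23/t$, the function
$\un_\Lambda$ then shows that the weak type norm is at least
$|\Gamma|/(4t|\Lambda|)\geq J/16$. Let $t\to\infty$.
\end{proof}

\subsection{Transfer to an aperiodic system}

We copy the pair $(\Lambda,\Gamma)$ many times along a Rokhlin tower. This is the
usual mechanism behind the principles of Stein~\cite{stein} and
Conze~\cite{conze}. We give the version that we need.

\begin{lemma}\label{lem:transfer}
Let $(X,\mu,T)$ be an invertible aperiodic system on a standard probability space.
Let $\Lambda,\Gamma\subset\Z$ be nonempty finite sets, and let $u\geq1$. There are
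measurable sets $F,G\subset X$ with
\[
  \mu(F)\leq u\,|\Lambda|/|\Gamma|,\qquad\mu(G)\geq1-2e^{-u},
\]
and with the following property. For each $z\in G$ there is $x\in\Gamma$ such that
$T^nz\in F$ whenever $x+n\in\Lambda$.
\end{lemma}

\begin{proof}
Let $H$ be an integer larger than the diameter of $\Gamma$, and let
$k=\lfloor uH/|\Gamma|\rfloor$. Choose $k$ independent uniform points in $\Z/H\Z$,
forming a set $Q$. A given residue lies outside $Q+\Gamma$ with probability
$(1-|\Gamma|/H)^k$. So we can fix $Q$ such that $Q+\Gamma$ misses at most this
proportion of $\Z/H\Z$.

By Rokhlin's lemma, there is a set $E$ such that $E,TE,\dots,T^{H-1}E$ are
disjoint and their union has measure at least $1-1/H$. Let
$d=\max\{|a-x|:a\in\Lambda,\ x\in\Gamma\}$. Define $F$ as the union of the levels
$T^iE$ with $0\leq i<H$ and $i\in Q+\Lambda$ modulo $H$. Define $G$ as the union of
the levels $T^iE$ with $d\leq i<H-d$ and $i\in Q+\Gamma$ modulo $H$. Then
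$\mu(F)\leq k|\Lambda|/H\leq u|\Lambda|/|\Gamma|$, and
\[
  1-\mu(G)\leq\frac{1+2d}H+\Big(1-\frac{|\Gamma|}H\Big)^k .
\]
The right-hand side tends to $e^{-u}$ as $H\to\infty$, so it is at most $2e^{-u}$ for
large $H$.

Let $z\in T^iE\subset G$, and write $i\equiv v+x$ with $v\in Q$ and $x\in\Gamma$. If
$x+n\in\Lambda$, then $|n|\leq d$. Hence $0\leq i+n<H$, and
$i+n\equiv v+(x+n)\in Q+\Lambda$. Thus $T^nz\in F$.
\end{proof}

\subsection{Proof of Items (1) and (2) in Theorem~\ref{thm:main}}

We start with Item (2). Since $\varphi\geq1$, the assumption allows us to choose,
for each $i\geq1$, a number $t_i\geq2^{i+1}$ such that
\[
  J_i\coloneqq\Big\lfloor\log_2\frac{K(t_i)}{10\,i}\Big\rfloor\geq i^2\,2^i\varphi(t_i).
\]
The triple $(t,J,\lambda)=(t_i,J_i,i)$ satisfies~\eqref{eq:parameters}. By
Lemma~\ref{lem:blocks} and the Borel--Cantelli lemma, almost surely properties (a)
and (b) hold for these triples for all $i$ larger than some $i_0$. Fix such a set
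$S$. Note that this choice does not depend on the system.

Consider now an invertible aperiodic system on a standard probability space. For
$i>i_0$, let $\Lambda_i,\Gamma_i$ be given by Proposition~\ref{prop:layers}, and let
$F_i,G_i$ be given by Lemma~\ref{lem:transfer} with $u=i$. By~\eqref{eq:ratio},
\[
  t_i\varphi(t_i)\,\mu(F_i)\leq t_i\varphi(t_i)\cdot i\cdot\frac{4i}{J_it_i}\leq4\cdot2^{-i}.
\]
In particular, almost every point belongs to finitely many $F_i$. The function
\[
  f=\sup_{i>i_0}t_i\un_{F_i}
\]
is thus finite almost everywhere, and
$\int f\varphi(f)\dd\mu\leq\sum_it_i\varphi(t_i)\mu(F_i)<\infty$.

Let $z\in G_i$. Take $x\in\Gamma_i$ as in Lemma~\ref{lem:transfer}, and then $N$ as
in~\eqref{eq:level}. We get
\[
  A_Nf(z)\geq\frac{t_i}{|S_N|}\sum_{n\in S_N}\un_{\Lambda_i}(x+n)\geq\frac i4 .
\]
Since $\sum_i(1-\mu(G_i))<\infty$, almost every $z$ belongs to $G_i$ for all large
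$i$. Hence $\sup_NA_Nf=\infty$ almost everywhere. Each $A_Nf$ is finite almost
everywhere, so $\limsup_NA_Nf=\infty$ as well. This proves Item (2).

For Item (1), take a sequence of integers $N\to\infty$ along which
$\log W(N)=o(\log N)$, and put $t=W(N)+1$. Then $N(t)>N$, so
\[
  \frac{\ell(t)}{\log t}\geq\frac{\log N}{\log(W(N)+1)}\longrightarrow\infty .
\]
Therefore $\limsup_{t\to\infty}K(t)=\infty$, and Item (2) applies with $\varphi=1$.
\qed

\begin{thebibliography}{99}

\bibitem{bellow}
A.~Bellow, \emph{Perturbation of a sequence}, Adv. Math. \textbf{78} (1989), 131--139.

\bibitem{bourgain}
J.~Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the
integers}, Israel J. Math. \textbf{61} (1988), 39--72.

\bibitem{bm}
Z.~Buczolich and R.~D. Mauldin, \emph{Divergent square averages}, Ann. of Math.
\textbf{171} (2010), 1479--1530.

\bibitem{bck}
W.~Burstein, L.~Catani and B.~Krause, \emph{Pointwise convergence of random ergodic
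averages at the $L^1$ endpoint}, arXiv:2610.04106 (2026).

\bibitem{christ}
M.~Christ, \emph{A weak type $(1,1)$ inequality for maximal averages over certain
sparse sequences}, arXiv:1108.5664 (2011).

\bibitem{conze}
J.-P. Conze, \emph{Convergence des moyennes ergodiques pour des sous-suites}, Bull.
Soc. Math. France, M\'em. \textbf{35} (1973), 7--15.

\bibitem{dmw}
L.~Daskalakis, M.~Mirek and M.~Wierdl, \emph{Pointwise ergodic theorems along
sequences of intermediate growth}, arXiv:2609.13626 (2026).

\bibitem{etemadi}
N.~Etemadi, \emph{An elementary proof of the strong law of large numbers},
Z. Wahrsch. Verw. Gebiete \textbf{55} (1981), 119--122.

\bibitem{jlw}
R.~L. Jones, M.~Lacey and M.~Wierdl, \emph{Integer sequences with big gaps and the
pointwise ergodic theorem}, Ergodic Theory Dynam. Systems \textbf{19} (1999),
1295--1308.

\bibitem{krause_sun}
B.~Krause and Y.-C. Sun, \emph{Quantitative convergence for sparse ergodic averages
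in $L^1$}, arXiv:2504.12510 (2025).

\bibitem{lav_random}
P.~LaVictoire, \emph{An $L^1$ ergodic theorem for sparse random subsequences}, Math.
Res. Lett. \textbf{16} (2009), 849--859.

\bibitem{lav_bad}
P.~LaVictoire, \emph{Universally $L^1$-bad arithmetic sequences}, J. Anal. Math.
\textbf{113} (2011), 241--263.

\bibitem{mrw}
S.~Mondal, M.~Roy and M.~Wierdl, \emph{Sublacunary sequences that are strong
sweeping out}, New York J. Math. \textbf{29} (2023).

\bibitem{parrish}
A.~Parrish, \emph{Pointwise convergence of ergodic averages in Orlicz spaces},
Illinois J. Math. \textbf{55} (2011), 89--106.

\bibitem{reinhold}
K.~Reinhold-Larsson, \emph{Discrepancy of behavior of perturbed sequences in $L^p$
spaces}, Proc. Amer. Math. Soc. \textbf{120} (1994), 865--874.

\bibitem{rw}
J.~Rosenblatt and M.~Wierdl, \emph{Pointwise ergodic theorems via harmonic
analysis}, in: Ergodic theory and its connections with harmonic analysis, London
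Math. Soc. Lecture Note Ser. 205, Cambridge Univ. Press, 1995, 3--151.

\bibitem{stw}
A.~Seeger, T.~Tao and J.~Wright, \emph{Singular maximal functions and Radon
transforms near $L^1$}, Amer. J. Math. \textbf{126} (2004), 607--647.

\bibitem{stein}
E.~M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. \textbf{74}
(1961), 140--170.

\end{thebibliography}

\end{document}
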